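\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathcal K}
\newcommand{\ds}{\mathfrak s}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bF}{\mathbb F}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bX}{\mathbb X}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Roo}{\bR^{1|1}}
\newcommand{\oD}{\overline D{}}
\newcommand{\px}{\partial_x}
\newcommand{\pxi}{\partial_\xi}
\newcommand{\oh}{\tfrac12}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\meno}{\medbreak\noindent}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\title[The contact action in closed form]{Conformal symbols over the superline:\\ the contact action in closed form}
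\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be the Lie superalgebra of contact vector fields on $\Roo$. Conley computed its action on differential and pseudodifferential operators between tensor densities in terms of the conformal symbol, using the extremal projector and the step algebra of $\osp_{1|2}$. We give a short proof of his theorem which uses only a first order recursion. The proof also evaluates his sum: on every subdiagonal, the coefficient of the action is the even or the odd part of one explicit product.
\end{abstract}

\maketitle

\section{Introduction} \label{Intro}

Let $\K$ be the Lie superalgebra of polynomial contact vector fields on the superline $\Roo$, and let $\ds\cong\osp_{1|2}$ be its conformal subalgebra. The differential operators from densities of degree $\lambda$ to densities of degree $\lambda+p$ form a filtered $\K$-module whose graded pieces are again density modules $\bF(s)$. Away from resonance this filtration splits in exactly one way under $\ds$. The splitting, called the {\em conformal symbol,} turns the action of $\K$ into a triangular matrix. Its entry from $\bF(s)$ to $\bF(r)$ is a universal 1-cochain times a scalar $b^m_{rs}(\lambda,p)$, where $m$ is a parity. The problem is to find these scalars.

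Over the ordinary line, the answer is contained in the composition formula of Cohen, Manin, and Zagier \cite{CMZ97}; see \cite{Co05, Co09b}. Over the superline, the conformal symbol was computed for $\lambda=p=0$ in \cite{CMZ97}, and in general by Gargoubi, Mellouli, and Ovsienko \cite{GMO07}. The scalars are the main result of Conley's paper \cite{Co09a}: Theorem~5.6 for differential operators, extended in Theorem~6.5 and Corollary~6.6 to pseudodifferential operators. (Our numbering is that of the arXiv version.) He builds elements of the step algebra of $\K$ from the extremal projector of $\ds$ and applies them to lowest weight vectors. This expresses $b^m_{rs}$ as a sum of $2(r-s)-1$ terms, which he simplifies for $r-s\le\frac52$ by a long computation that is not printed. His result underlies the classification of subquotients in \cite{Co13}. For differential operators of order at most $\frac52$, the entries were also computed directly from the formula of \cite{GMO07} in \cite{BBB13}.

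Our proof rests on one observation. The scalar $b^m_{rs}$ is essentially the value of a certain linear functional on a commutator $XT\mp TX$, where $X$ is a Lie derivative and $T$ has constant coefficients. The functional is given by a product of linear factors on monomials whose coefficient stands on the left, and equally on monomials whose coefficient stands on the {\em right.} So we write the coefficients of $XT$ on the left and those of $TX$ on the right. Each half then has three terms, however large $r-s$ may be, and the two halves differ only by a change of sign in one parameter. The result is the closed formula~(\ref{closed}), which to our knowledge is new. Conley's sum is what one gets by moving all coefficients to the left.

Several ingredients are taken from earlier work. The plan of evaluating a matrix entry on a lowest weight vector, modulo the image of the raising operator, is Conley's, and so is the computation of the normalizing constant $B$ below. The left-handed recursion is the one solved in \cite{GMO07}. Passing from the functional to the symbol is Frobenius reciprocity, and the symmetry between left and right reflects conjugation of operators \cite{GMO07, Co09a}. We prove all that we use, including the existence of the symbol. Extremal projectors, step algebras, Casimir operators, and density or continuity arguments are not needed.

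Section~\ref{DOG} fixes notation, and Section~\ref{OSP} constructs the functional. In Section~\ref{Main} we obtain the conformal symbol from it and state the theorem, which is proven in Section~\ref{Proofs}.

\section{Differential operators on $\Roo$} \label{DOG}

The ground field is $\bC$, and $\bN$ contains $0$. We write $\{y\}=y-\fl y$, and $[z]_j=z(z-1)\cdots(z-j+1)$ for the falling factorial. All brackets are superbrackets. If $V$ is a module, $V^\Pi$ denotes the same space with the same operators and the opposite grading, and $V^{m\Pi}$ is $V$ for $m=0$ and $V^\Pi$ for $m=1$.

\subsection{Contact vector fields and tensor densities}

Let $x$ be an even and $\xi$ an odd coordinate, and let $\epsilon$ be the parity operator of $\bC[x,\xi]$. The odd vector fields $D=\pxi+\xi\px$ and $\oD=\pxi-\xi\px$ satisfy $D^2=\px=-\oD^2$ and $[D,\oD]=0$. We use the basis
$$ \phi_{2i}=x^i/i!,\qquad \phi_{2i+1}=\xi x^i/i! $$
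of $\bC[x,\xi]$, in which $D(\phi_{j+1})=\phi_j$ and $\oD(\phi_{j+1})=(-1)^j\phi_j$. Writing $\ev G$ for the constant term of $G$, we have Taylor's formula
\begin{equation} \label{Taylor}
   G=\sum_{j\in\bN}\ev\bigl(D^j(G)\bigr)\,\phi_j.
\end{equation}

The Lie superalgebra $\K$ consists of the vector fields $\bX(G)=-G\oD^2+\oh D(G)\oD$. The {\em tensor density module} $\bF(\lambda)$ is $\omega^\lambda\bC[x,\xi]$, where $\omega$ is the contact form, with the action
\begin{equation} \label{Lie}
   \pi_\lambda\bigl(\bX(G)\bigr)=-G\oD^2+\oh D(G)\oD+\lambda\,\px(G).
\end{equation}
We omit all powers of $\omega$. A basis of $\K$ is given by
\begin{equation} \label{eq}
   e_q=2^{2\{q\}}\fl{q+1}!\;\bX(\phi_{2q+2}),\qquad q\in-1+\bN/2.
\end{equation}
Explicitly, for integers $i\ge-1$,
\begin{equation} \label{pie}
\begin{aligned}
   \pi_\lambda(e_i)&=x^{i+1}\px+(i+1)x^i(\lambda+\oh\xi\pxi),\\
   \pi_\lambda(e_{i+1/2})&=x^{i+1}D+2(i+1)\lambda\xi x^i.
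\end{aligned}
\end{equation}
The brackets with $e_{\pm1/2}$ are
\begin{equation} \label{brackets}
   [e_{\pm1/2},e_q]=
   \begin{cases} 2e_{q\pm1/2}, & q\notin\bZ,\\ \oh(q\mp1)\,e_{q\pm1/2}, & q\in\bZ.\end{cases}
\end{equation}

The {\em conformal subalgebra} $\ds$ is spanned by the $e_q$ with $q\le1$ and generated by $e_{\pm1/2}$. Eigenvalues of $e_0$ are called {\em weights.} In $\bF(t)$ the vector $\phi_j$ has weight $t+j/2$, the element $e_{-1/2}$ acts by $D$, and $e_{1/2}$ acts by $xD+2t\xi$. Thus $\ev\circ\,\pi_t(e_{1/2})=0$, and
\begin{equation} \label{raise}
   \pi_t(e_{1/2})\phi_{2i}=(2t+i)\phi_{2i+1},\qquad
   \pi_t(e_{1/2})\phi_{2i+1}=(i+1)\phi_{2i+2}.
\end{equation}

\subsection{Pseudodifferential operators} \label{PSDOG}

Complex powers of $\px$ commute with $\xi$ and $\pxi$ and obey the Leibniz rule $\px^aG=\sum_j\binom aj\px^j(G)\px^{a-j}$. Put $(-\px)^a=e^{\pi\sqrt{-1}\,a}\px^a$.

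Fix $\lambda,p\in\bC$, a coset $I$ of $\bZ/2$ in $\bC$, and a function $m:I\to\{0,1\}$ such that $m(t+\oh)\ne m(t)$. We order $I$ in the evident way. For $t\in I$, set
$$ T_t=(-\px)^{p-t-m(t)/2}\,\oD^{m(t)}. $$
Then $T_t$ has parity $m(t)$, and $T_t\oD=\oD T_t=T_{t-1/2}$.

\meno{\bf Definition.} {\em
Let $\Psi_t$ be the space of formal series $\sum_{j\in\bN}G_jT_{t+j/2}$ with $G_j\in\bC[x,\xi]$, regarded as pseudodifferential operators from $\bF(\lambda)$ to $\bF(\lambda+p)$. The action of $\K$ on it is
$$ \sigma(X)T=\pi_{\lambda+p}(X)\,T-(-1)^{|X||T|}\,T\,\pi_\lambda(X). $$
For $u\le v$ in $I$, put $V_{u,v}=\Psi_u/\Psi_{v+1/2}$. This module is\/ {\em non-resonant} if none of $u,\,u+\oh,\ldots,v-\oh$ is zero, that is, if\/ $[2v-1]_{2(v-u)}\ne0$.}

\medbreak
The $\Psi_t$ form the {\em fine filtration} of \cite{GMO07}. They are $\K$-invariant because the fields $f(x)D$ generate $\K$, and the bracket with $\pi_\lambda(fD)$ raises the order in $\oD$ neither of $\px^a$, by the Leibniz rule, nor of $\oD$, since $[\pi_\lambda(fD),\oD]=f'\cdot(2\lambda-\xi\oD)$.

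The module $V_{u,v}$ has the basis $\phi_jT_t$, where $j\in\bN$ and $u\le t\le v$. Both $\phi_jT_t$ and $T_t\phi_j$ have weight $t+j/2$, and
\begin{equation} \label{lower}
   \sigma(e_{-1/2})(GT_t)=D(G)\,T_t.
\end{equation}

\meno{\bf Remark.}
This covers every case treated in the results of \cite{Co09a} cited above. The module $\bD^d(\lambda,p)$ of differential operators of order at most $d\in\bN/2$ is $V_{p-d,\,p}$ with $m(p)=0$. It is resonant just when $p\in\oh+\bN/2$ and $d\ge p$. The module $\Psi^d_l(\lambda,p)$ of \cite{Co09a} is $\Psi_{p-d}$ with $m(p-d)=l$. For $d-p\notin\bN/2$ it is the inverse limit of the non-resonant modules $V_{p-d,\,v}$. The quotients in Corollary~6.6 of that paper are the $V_{u,0}$.

\section{The action of $\osp_{1|2}$} \label{OSP}

We begin with a uniqueness principle.

\begin{lemma} \label{rigid}
Let $U$ be an $\ds$-module and $\Delta:U\to\bF(r)$ a linear map which commutes or anticommutes with $e_{-1/2}$. If\/ $\ev\circ\,\Delta=0$, then $\Delta=0$.
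\end{lemma}

\meno{\em Proof.}
We have $\ev\circ\,D^j\Delta=\pm\ev\circ\,\Delta\, e_{-1/2}^j=0$ for all $j$. Apply~(\ref{Taylor}). $\Box$

\meno{\bf Definition.} {\em
Put $c=\lambda+p/2-1/4$, and for $t\in I$ put
$$ \kappa_t=\begin{cases}p-t,& m(t)=0,\\ 2c-t,& m(t)=1.\end{cases} $$
All scalars are regarded as functions of $(c,p)$, and a star denotes the substitution $c\mapsto-c$. In particular, $\mu:=\lambda+p$ satisfies $2\mu=2c+p+\oh$ and $\mu^*=\oh-\lambda$.}

\medbreak
The raising operator is bidiagonal, on whichever side we write the coefficients:

\begin{lemma} \label{bidiag}
For homogeneous $G\in\bC[x,\xi]$, put $\tilde G=\pi_t(e_{1/2})(G)$. Then
\begin{align}
   \sigma(e_{1/2})(GT_t)&=\tilde G\,T_t+(-1)^{|G|}\kappa_t\,G\,T_{t+1/2}, \label{left}\\
   (-1)^{m(t)}\sigma(e_{1/2})(T_tG)&=T_t\,\tilde G+\kappa_t^*\,T_{t+1/2}\,G. \label{right}
\end{align}
\end{lemma}

\meno{\em Proof.}
Let $Y=xD+2\lambda\xi$, so that $\sigma(e_{1/2})T=[Y,T]+2p\xi T$. Since $D=\oD+2\xi\px$,
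$$ [Y,(-\px)^a]=a(-\px)^{a-1}\oD-2a\xi(-\px)^a,\qquad [Y,\oD]=2\lambda-\xi\oD, $$
and therefore
$$ [Y,(-\px)^a\oD]=(a+2\lambda)(-\px)^a-(2a+1)\xi(-\px)^a\oD. $$
In both parities this says that
$$ \sigma(e_{1/2})T_t=2t\,\xi T_t+\kappa_tT_{t+1/2}. $$
If $m(t)=0$, then $\xi T_t=T_t\xi$, and if $m(t)=1$, then $\xi T_t=T_{t+1/2}-T_t\xi$. Hence also
$$ (-1)^{m(t)}\sigma(e_{1/2})T_t=2t\,T_t\xi+\kappa_t^*T_{t+1/2}. $$
These are the two formulas at $G=1$. They follow for all $G$ because $[Y,\,\cdot\,]$ is an odd derivation sending $G$ to $xD(G)$. $\Box$

\medbreak
Now fix $r\in I$, and define
\begin{equation} \label{rhoE}
   \rho_j=\frac{(-1)^{\ce{j/2}}}{\fl{j/2}!\;[2r-1]_{\ce{j/2}}},\qquad
   E_j=\prod_{i=1}^j\kappa_{r-i/2},\qquad L_j=\rho_jE_j.
\end{equation}

\begin{lemma} \label{ell}
Suppose that $J\in\bN$ and $[2r-1]_{\ce{J/2}}\ne0$. There is a unique linear functional $\ell_r$ on $V_{r-J/2,\,r}$ which maps $T_r$ to $1$ and vanishes both on the image of $\sigma(e_{1/2})$ and on all weight spaces of weight other than $r$. For $0\le j\le J$,
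$$ \ell_r(\phi_jT_{r-j/2})=L_j,\qquad \ell_r(T_{r-j/2}\,\phi_j)=(-1)^{\fl{j/2}}L_j^*. $$
\end{lemma}

\meno{\em Proof.}
The weight $r$ space has the basis $\phi_jT_{r-j/2}$, $0\le j\le J$. The weight $r-\oh$ space has the basis $\phi_jT_t$, where $0\le j<J$ and $t=r-(j+1)/2$. For this $t$, (\ref{raise}) reads $\pi_t(e_{1/2})\phi_j=\nu_j\phi_{j+1}$, where
$$ \nu_{2i}=2r-1-i,\qquad \nu_{2i+1}=i+1. $$
These numbers are non-zero for $j<J$. By~(\ref{left}), the conditions on the values $L_j$ of the functional are exactly $L_0=1$ and
\begin{equation} \label{rec}
   \nu_jL_{j+1}=-(-1)^j\kappa_{r-(j+1)/2}\,L_j,
\end{equation}
whose unique solution is~(\ref{rhoE}). By~(\ref{right}), the values $R_j=\ell_r(T_{r-j/2}\phi_j)$ satisfy $R_0=1$ and $\nu_jR_{j+1}=-\kappa^*_{r-(j+1)/2}R_j$. This is the starred form of~(\ref{rec}) without the sign $(-1)^j$, so $R_j=(-1)^{\fl{j/2}}L_j^*$. $\Box$

\medbreak
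The values do not depend on $J$, so the functionals for different $J$ are compatible.

\section{The conformal symbol and the main result} \label{Main}

From now on $V_{u,v}$ is non-resonant. The first proposition is due to \cite{GMO07} for differential operators; see \cite{Co09a} for the general case.

\begin{prop} \label{CS}
There is a unique $\ds$-equivalence
$$ \CS:V_{u,v}\to\bigoplus_{u\le r\le v}\bF(r)^{m(r)\Pi}, $$
the\/ {\em conformal symbol,} which sends $GT_t$ to $G\in\bF(t)$ plus terms in the $\bF(r)$ with $r>t$. It is even and sends $T_t$ to $1\in\bF(t)$. Its components satisfy $\ev\circ\CS_r=\ell_r$.
\end{prop}

\meno{\em Proof.}
By non-resonance, Lemma~\ref{ell} defines $\ell_r$ on $V_{u,r}$, and we pull it back to $V_{u,v}$. Put
$$ \CS_r(T)=\sum_{j\in\bN}\ell_r\bigl(\sigma(e_{-1/2})^jT\bigr)\,\phi_j\ \in\ \bF(r), $$
a finite sum by~(\ref{lower}). This map commutes with $e_{-1/2}$ and $e_0$. Since $[e_{-1/2},e_{1/2}]=2e_0$, the map $\CS_r\sigma(e_{1/2})-\pi_r(e_{1/2})\CS_r$ anticommutes with $e_{-1/2}$. It is annihilated by $\ev$, so it is zero by Lemma~\ref{rigid}. Thus $\CS_r$ is an $\ds$-map.

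By~(\ref{lower}) and~(\ref{Taylor}), $\CS_r(GT_r)=G$, while $\CS_r(GT_t)=0$ for $t>r$ and $\CS_r(T_t)=0$ for $t\ne r$. So $\CS$ is unitriangular, hence bijective. It is even because on both sides the vectors of weight $t$ have parity $m(t)$. For any other such equivalence $\CS'$, the functional $\ev\circ\CS'_r$ descends to $V_{u,r}$ and has the properties which characterize $\ell_r$. Hence $\CS'_r=\CS_r$ by Lemma~\ref{rigid}. $\Box$

\meno{\bf Definition.} {\em
Let $\pi(X)=\CS\circ\,\sigma(X)\circ\CS^{-1}$, and let
$$ \pi_{rs}:\K\to\Hom\bigl(\bF(s),\bF(r)\bigr),\qquad u\le r,s\le v, $$
be its matrix entries. In connection with $\pi_{rs}$ we always write}
$$ q=r-s,\qquad n=2q,\qquad k=\fl q,\qquad m=m(s). $$

\medbreak
By uniqueness, the conformal symbol is compatible with shrinking the interval from $u$ to $v$. So $\pi_{rs}$ does not depend on $u$ and $v$, and all of our statements pass to the unions and inverse limits of non-resonant modules $V_{u,v}$. Note that for $r>s$, non-resonance gives
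$$ [2r-1]_n=2s(2s+1)\cdots(2r-1)\ne0. $$

Since $\pi$ is a representation and is block diagonal on $\ds$, the map $\psi=\pi_{rs}$ satisfies
\begin{equation} \label{equiv}
   \psi\bigl([Y,X]\bigr)=\pi_r(Y)\,\psi(X)-(-1)^{|X||Y|}\,\psi(X)\,\pi_s(Y)
\end{equation}
for all $Y\in\ds$ and $X\in\K$. The normalizing cochain of \cite[Lemma~5.4]{Co09a} may be described as follows.

\meno{\bf Definition.} {\em
For $n\ge3$, let $\beta:\K\to\Hom(\bF(s),\bF(r))$ be the linear map which is zero on $\ds$, has the value
$$ \beta(e_{3/2})=4\,\oD^{n-3}\epsilon^n, $$
and satisfies~(\ref{equiv}) for $Y=e_{1/2}$ and $X=e_{3/2},e_2,e_{5/2},\ldots$. By~(\ref{brackets}), this determines $\beta$ recursively.}

\begin{lemma} \label{entries}
The diagonal entry $\pi_{ss}$ is $\pi_s$. If $n\le2$ and $n\ne0$, then $\pi_{rs}=0$. If $n\ge3$, then $\pi_{rs}=b^m_{rs}\,\beta$ for a unique scalar $b^m_{rs}=b^m_{rs}(\lambda,p)$.
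\end{lemma}

\meno{\em Proof.}
Let $\psi$ be $\pi_{rs}$ if $r\ne s$ and $\pi_{ss}-\pi_s$ if $r=s$. It vanishes on $\ds$ and satisfies~(\ref{equiv}), so it is determined by $\psi(e_{3/2})$ through the same recursion as $\beta$. The operator $\psi(e_{3/2})$ anticommutes with $D$, because $[e_{-1/2},e_{3/2}]\in\ds$. It raises weights by $\frac32$, so $\ev\psi(e_{3/2})\phi_j=0$ unless $j=n-3$. For $n\le2$, Lemma~\ref{rigid} now gives $\psi=0$. For $n\ge3$, the operator $\beta(e_{3/2})$ also anticommutes with $D$, and
\begin{equation} \label{evbeta}
   \ev\beta(e_{3/2})\phi_j=4(-1)^{\fl{(n-3)/2}}\,\delta_{j,n-3}.
\end{equation}
So by Lemma~\ref{rigid}, $\psi(e_{3/2})$ is a multiple of $\beta(e_{3/2})\ne0$. $\Box$

\medbreak
We can now state the theorem. Part~(a) is the closed formula. Parts~(b) and~(c), with the last sentence of~(a), are Conley's theorem. The product $E_n=\kappa_s\kappa_{s+1/2}\cdots\kappa_{r-1/2}$ of~(\ref{rhoE}) is
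\begin{equation} \label{En}
   E_n=\begin{cases} [p-s]_{n-k}\,[2c-s-\oh]_k, & m=0,\\[2pt]
   [p-s-\oh]_k\,[2c-s]_{n-k}, & m=1.\end{cases}
\end{equation}
We need one more factor, of degree at most one in each of $c$ and $p$:
\begin{gather*}
   \Lambda=(k+1)(2s+k-1)\,\mu+\kappa_{s-1/2}\,(\kappa_{s-1}+\eta),\\
   \eta=\begin{cases}-\oh(k+1),& n\text{ even},\\[2pt] \oh(2s+k-1),& n\text{ odd}.\end{cases}
\end{gather*}

\begin{thm} \label{main}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] We have
\begin{equation} \label{closed}
   b^m_{rs}=(-1)^{n-k}\;\frac{E_n\Lambda+(-1)^{mn+k}\,E_n^*\Lambda^*}{2\,[2r-1]_n}.
\end{equation}
In particular, for fixed $n$ and $m$ this is a polynomial in $\lambda$ and $p$ and a rational function of $s$, with poles only at resonant values.

\smallbreak
\item[(b)] For $n=3$, $4$, and $5$,
\begin{align*}
   b^0_{s+3/2,s}&=-c\binom{p-s}2\frac1{s+1/2},\\
   b^1_{s+3/2,s}&=(p-s-1/2)\,\frac{4ps+2p+1-16c^2}{16(s+1/2)},\\
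   b^0_{s+2,s}&=\binom{p-s}2\frac{(2s+3)(4p+2s+1)-48c^2}{32s(s+3/2)},\\
   b^1_{s+2,s}&=\binom{p-s-1/2}2\frac{s(2p+s+1)-12c^2}{8s(s+3/2)},\\
   b^0_{s+5/2,s}&=-\binom{p-s}3\binom{s+2}3^{-1}\frac{4(s+1)p+3-48c^2}{64},\\
   b^1_{s+5/2,s}&=-c\binom{p-s-1/2}2\binom{s+2}3^{-1}\frac{4(s+1)p-s^2-2s+2-12c^2}{24}.
\end{align*}

\item[(c)] We have $b^m_{rs}=P/B$, where
$$ B=2^{1+2\{q\}}\,[2s+k-2]_{k-1},\qquad P=\sum_{j=0}^{n-2}\tilde s_j\,E_j\,F_{q-j/2}. $$
Here, with $a=p-s-m/2$ and $i\in\bN$,
\begin{align*}
   F_i&=-(-1)^i[a]_i\bigl(a-i+(i+1)(\lambda+m/2)\bigr)\qquad(i>0),\\
   F_{i+1/2}&=(-1)^i[a]_i\bigl(a-i+2m(i+1)\lambda\bigr),
\end{align*}
and $\tilde s_j=C_j\rho_j$ for $j<n-2$, while
$$ \tilde s_{n-2}=C_{n-2}\rho_{n-2}+C_{n-1}\rho_{n-1}+s\,C_n\rho_n. $$
Finally, $C_{2i}=[k+1]_i$, and $C_{2i+1}$ is $2[k+1]_i$ for $n$ odd and $\oh[k+1]_{i+1}$ for $n$ even.
\end{enumerate}
\end{thm}

\meno{\bf Remarks.}
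In the notation of \cite{Co09a}, with $z=2(p-s)$, our $\rho_j$, $C_j$, $\tilde s_j$, and $E_jF_{q-j/2}$ are $p_j(r)$, $C_{qj}$, $\tilde s_{qj}(r)$, and $G^{z,m}_{q,j}$. Thus~(c) is the general formula of that paper, term by term, with one misprint corrected. In Corollary~8.2(b) there, the term $(z+m)/2$ in $F^{z,m}_{n+1/2}$ should be $(z-m)/2$. This is also forced by part~(a) of the same corollary, as $F^{z,m}_{1/2}$ and $E^{z,m}_1$ are the same number by definition.

Formula~(\ref{closed}) shows at once that $b^m_{rs}$ has parity $(-1)^{mn+k}$ in $c$, which is the conjugation symmetry of \cite[Proposition~6.8]{Co09a}. At $c=0$ it reduces to zero or to a single product.

\section{Proofs} \label{Proofs}

Apply both sides of $\pi_{rs}(e_q)=b^m_{rs}\,\beta(e_q)$ to $1\in\bF(s)$ and take constant terms. By Proposition~\ref{CS}, we get $P=b^m_{rs}B$, where we now define
$$ P=\ell_r\bigl(\sigma(e_q)T_s\bigr),\qquad B=\ev\beta(e_q)1. $$

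\subsection{The normalization}

Put $N=n-3$, so that $\ce{N/2}=k-1$. By~(\ref{brackets}) and~(\ref{raise}),
\begin{align*}
   \ad(e_{1/2})^Ne_{3/2}&=2^{1-2\{q\}}\fl{N/2}!\;e_q,\\
   \pi_s(e_{1/2})^N1&=[2s+k-2]_{k-1}\,\fl{N/2}!\;\phi_N.
\end{align*}
Since $\ev\circ\,\pi_r(e_{1/2})=0$, the recursion defining $\beta$ gives
$$ \ev\circ\,\beta\bigl(\ad(e_{1/2})^Ne_{3/2}\bigr)=(-1)^{\fl{N/2}}\ev\circ\,\beta(e_{3/2})\,\pi_s(e_{1/2})^N. $$
Apply this to $1$ and use~(\ref{evbeta}). The result is
\begin{equation} \label{B}
   B=2^{1+2\{q\}}\,[2s+k-2]_{k-1},
\end{equation}
which is non-zero by non-resonance.

\subsection{Proof of (a)}

Let $X=\bX(\phi_{n+2})$, an element of parity $n$. By~(\ref{eq}), $e_q=2^{2\{q\}}(k+1)!\,X$. We write the coefficients of $\pi_\mu(X)$ on the left, as in~(\ref{Lie}), and move those of $\pi_\lambda(X)$ to the right by means of
$$ \phi_{n+2}\oD^2=\oD^2\phi_{n+2}+\phi_n,\qquad
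   \phi_{n+1}\oD=-(-1)^n\oD\phi_{n+1}+\phi_n. $$
Recalling that $\lambda-\oh=-\mu^*$, we obtain
\begin{align*}
   \pi_\mu(X)\,T_s&=-\phi_{n+2}T_{s-1}+\oh\phi_{n+1}T_{s-1/2}+\mu\,\phi_nT_s,\\
   T_s\,\pi_\lambda(X)&=-T_{s-1}\phi_{n+2}-\oh(-1)^nT_{s-1/2}\phi_{n+1}-\mu^*\,T_s\phi_n.
\end{align*}
Lemma~\ref{ell} applies with $J=n+2$, because $\ce{J/2}=n-k+1\le n$. It shows that $\ell_r$ takes the values $A$ and $-(-1)^kA^*$ on these two operators, where
$$ A=-L_{n+2}+\oh L_{n+1}+\mu L_n. $$
Therefore
\begin{equation} \label{P}
   P=2^{2\{q\}}(k+1)!\,\bigl(A+(-1)^{mn+k}A^*\bigr).
\end{equation}

By~(\ref{rec}),
$$ L_{n+1}=-(-1)^n\frac{\kappa_{s-1/2}}{\nu_n}\,L_n,\qquad
   L_{n+2}=-\frac{\kappa_{s-1/2}\,\kappa_{s-1}}{\nu_n\nu_{n+1}}\,L_n. $$
The pair $(\nu_n,\nu_{n+1})$ is $(2s+k-1,\,k+1)$ for $n$ even and $(k+1,\,2s+k-1)$ for $n$ odd. In either case $-\oh(-1)^n\nu_{n+1}=\eta$, so
$$ A=\frac{L_n\Lambda}{(k+1)(2s+k-1)}=\frac{(-1)^{n-k}E_n\Lambda}{(k+1)!\;[2r-1]_{n-k+1}}. $$
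Substitute this in~(\ref{P}) and divide by~(\ref{B}). As $[2r-1]_{n-k+1}[2s+k-2]_{k-1}=[2r-1]_n$, we arrive at~(\ref{closed}). $\Box$

\subsection{Proof of (b)}

Put $\gamma=2c$, and write~(\ref{En}) as $E_n=E'E''$, where $E'$ is the falling factorial involving $p$ and $E''$ is the one involving $\gamma$. Then~(\ref{closed}) reads
\begin{equation} \label{EM}
   b^m_{rs}=\frac{(-1)^{n-k}\,E'\,M}{2^n\,s(s+\oh)\cdots(r-\oh)},
\end{equation}
where $M$ is the even or the odd part of $E''\Lambda$ as a polynomial in $\gamma$, according as $mn+k$ is even or odd. The factors are
$$ \renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
   (n,m) & E' & E'' & \Lambda\\ \hline
   (3,0) & [p-s]_2 & \gamma-s-\oh & (p+2s+1)\gamma+(s+\oh)p+\oh\\
   (3,1) & p-s-\oh & [\gamma-s]_2 & (p+s+\oh)\gamma+(2s+1)p+\oh\\
   (4,0) & [p-s]_2 & [\gamma-s-\oh]_2 & (p+2s+1)\gamma+(s+1)(2p+s+\oh)\\
   (4,1) & [p-s-\oh]_2 & [\gamma-s]_2 & (p+2s+2)\gamma+(s+\oh)(2p+s+1)\\
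   (5,0) & [p-s]_3 & [\gamma-s-\oh]_2 & (p+3s+3)\gamma+2(s+1)p+\tfrac32\\
   (5,1) & [p-s-\oh]_2 & [\gamma-s]_3 & (p+2s+2)\gamma+3(s+1)p+\tfrac32
\end{array} $$
We need the odd part of $E''\Lambda$ in the first and last rows and the even part in the others. One multiplication in each row gives
$$ \renewcommand{\arraystretch}{1.3}
\begin{array}{c|l}
   (n,m) & M\\ \hline
   (3,0) & -2s(s+1)\gamma\\
   (3,1) & s(s+1)\bigl((2s+1)p+\oh-2\gamma^2\bigr)\\
   (4,0) & (s+\oh)(s+1)\bigl((s+\tfrac32)(2p+s+\oh)-3\gamma^2\bigr)\\
   (4,1) & (s+\oh)(s+1)\bigl(s(2p+s+1)-3\gamma^2\bigr)\\
   (5,0) & (s+\oh)(s+\tfrac32)\bigl(2(s+1)p+\tfrac32-6\gamma^2\bigr)\\
   (5,1) & 2(s+\oh)(s+\tfrac32)\,\gamma\,\bigl(4(s+1)p-(s+1)^2+3-3\gamma^2\bigr)
\end{array} $$
In each row the two factors linear in $s$ cancel against the denominator of~(\ref{EM}), leaving the stated formula. $\Box$

\subsection{Proof of (c)}

This part serves only to identify our answer with the sum in \cite{Co09a}. We have found $B$, and we compute $P$ again, now with all coefficients on the left. In $V_{s,r}$, write
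$$ \sigma(e_q)T_s=\sum_{j=0}^ng_j\,\phi_jT_{r-j/2},\qquad\text{so that}\qquad P=\sum_{j=0}^ng_j\rho_jE_j. $$
For $h\in\bN/2$, let $f_h$ be the coefficient of the basis vector $T_{s+h}$ in $\sigma(e_h)T_s$. By~(\ref{brackets}), $\ad(e_{-1/2})^je_q=C_je_{q-j/2}$. Since $\sigma(e_{-1/2})T_s=0$, applying $\sigma(e_{-1/2})^j$ to the expansion and using~(\ref{lower}) gives $g_j=C_jf_{q-j/2}$.

Clearly $f_0=s$. For $h>0$, work modulo the operators whose left coefficients have no constant term. This space is stable under composition on the right and contains $\pi_\mu(e_h)T_s$. Moreover,
$$ T_s\equiv(-\px)^a\pxi^m,\qquad (-\px)^ax^i\equiv(-1)^i[a]_i(-\px)^{a-i}. $$
Inserting~(\ref{pie}) into $\sigma(e_h)T_s\equiv-(-1)^{2hm}T_s\pi_\lambda(e_h)$, we read off $f_h=F_h$. Thus
$$ P=\sum_{j=0}^{n-1}C_j\rho_jE_jF_{q-j/2}+s\,C_n\rho_nE_n. $$
Finally, $F_{1/2}=\kappa_s$ and $F_1=\kappa_s\kappa_{s+1/2}$, so $E_{n-2}F_1=E_{n-1}F_{1/2}=E_n$. Hence the last three terms add up to $\tilde s_{n-2}E_{n-2}F_1$, as required. $\Box$

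\end{document}
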